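\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\sat}{sat}
\newcommand{\Berge}{\textup{Berge-}}

\title{Berge Saturation for Almost All Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an $r$-uniform hypergraph. A Berge-$F$ is obtained by enlarging the edges of $F$ to distinct hyperedges, and $\sat_k(n,\Berge F)$ is the least size of a maximal Berge-$F$-free $k$-uniform hypergraph on $n$ vertices. English, Gerbner, Methuku and Tait conjectured that $\sat_k(n,\Berge F)=O(n^{r-1})$ whenever $3\le r<k$. For every $r\ge3$, we prove that almost every $F$ satisfies $\sat_k(n,\Berge F)=\Theta(n^{r-1})$ for all $k>r$ simultaneously. The same holds for a small random perturbation of any large hypergraph, and for every complete hypergraph. We also prove the conjecture for every $F$ with vertex cover number at least $k-r+3$. The conjecture in full remains open.
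\end{abstract}

\section{Introduction}

Let $\mathcal F$ be a family of $r$-uniform hypergraphs, or \emph{$r$-graphs}. An $r$-graph is \emph{$\mathcal F$-saturated} if it contains no member of $\mathcal F$ and is edge-maximal with this property. The saturation problem asks how few edges such an $r$-graph on $n$ vertices can have. It was solved for complete graphs by Erd\H{o}s, Hajnal and Moon \cite{EHM}, and for complete hypergraphs by Bollob\'as \cite{B}. For general finite families, K\'aszonyi and Tuza \cite{KT} proved the bound $O(n)$ when $r=2$, and Pikhurko \cite{P} proved the bound $O(n^{r-1})$ for all $r$.

Berge copies allow the host hypergraph to have larger edges than the forbidden one. A $k$-graph $H$ \emph{contains a Berge-$F$} if there is an injection $\phi:V(F)\to V(H)$ and distinct hyperedges $h_f\in E(H)$, one for each $f\in E(F)$, such that $\phi(f)\subseteq h_f$. We write $\sat_k(n,\Berge F)$ for the least number of hyperedges in an edge-maximal Berge-$F$-free $k$-graph on $n$ vertices. Pikhurko's theorem bounds this by $O(n^{k-1})$, but the true exponent is expected to be governed by the uniformity of $F$ and not by $k$.

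When $F$ is a graph, English, Gordon, Graber, Methuku and Sullivan \cite{EGGMS} conjectured a linear bound. English, Gerbner, Methuku and Tait \cite{EGMT} proved it for $k\le5$, and for graphs with vertex cover number at least $k+1$. Gerbner, Patk\'os, Tuza and Vizer \cite{GPTV} settled further classes, and Xie \cite{X} recently proved it for every graph $F$ and every $k$. The corresponding statement for forbidden hypergraphs is the following.

\begin{conjecture}[English, Gerbner, Methuku and Tait \cite{EGMT}]\label{conj}
If $F$ is an $r$-graph and $3\le r<k$, then $\sat_k(n,\Berge F)=O(n^{r-1})$.
\end{conjecture}

Much less is known here. The conjecture was verified in \cite{EGMT} for tight paths, where even the Tur\'an number is $O(n^{r-1})$. In \cite{GPTV} the bound was proved for the relaxed problem in which the host may already contain a Berge-$F$.

Our main theorem determines the order of $\sat_k(n,\Berge F)$ for almost every $F$, in all uniformities at once.

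\begin{theorem}\label{theorem main}
Fix $r\ge3$. Let $F$ be a random $r$-graph on $m$ vertices in which the $r$-sets are edges independently, with arbitrary probabilities in the interval $[m^{-1/3},1-m^{-1/3}]$. Then, with probability tending to $1$ as $m\to\infty$, the $r$-graph $F$ satisfies
\[
\sat_k(n,\Berge F)=\Theta(n^{r-1})\qquad\text{for every }k>r.
\]
\end{theorem}

Taking all probabilities equal to $1/2$ shows that Conjecture \ref{conj} holds for almost every $r$-graph. We may also start from an arbitrary $r$-graph and reverse the status of each $r$-set with probability $m^{-1/3}$. Thus, for large $m$, every $r$-graph on $m$ vertices can be made to satisfy the conjecture by adding or deleting at most $m^{r-1/3}$ edges.

In Theorem \ref{theorem main} the uniformity $k$ is chosen after $F$, and may be far larger than $|V(F)|$. When $k$ is small compared with $F$, no randomness is needed. Let $\beta(F)$ be the vertex cover number of $F$, the least size of a vertex set meeting every edge.

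\begin{theorem}\label{theorem cover}
Let $3\le r<k$. Every $r$-graph $F$ with $\beta(F)\ge k-r+3$ satisfies
\[
\sat_k(n,\Berge F)=O(n^{r-1}).
\]
\end{theorem}

Putting $r=2$ in this hypothesis gives the condition $\beta(F)\ge k+1$ of \cite{EGMT}. For large $k$ we prove a deterministic sufficient condition, Theorem \ref{theorem fold}, which applies to highly symmetric hypergraphs as well as to random ones. We do not prove Conjecture \ref{conj} for every $F$.

\subsection{Definitions, notation, and organization}

All hypergraphs are simple. We fix $3\le r<k$ and take $n$ to be large. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ may depend on $F$ and $k$. For $I\subseteq V(F)$, the $r$-graph $F-I$ is obtained by deleting $I$ and all edges that meet it. The \emph{codegree} of an $(r-1)$-set in a hypergraph is the number of edges that contain it.

For $b\ge r-1$, a \emph{Steiner system} $S(r-1,b,v)$ is a family of $b$-subsets of a $v$-set, called \emph{blocks}, such that every $(r-1)$-set lies in exactly one block. Keevash \cite{K} proved that, for fixed $b$ and $r$ and all large $v$, such a system exists provided that $\binom{b-i}{r-1-i}$ divides $\binom{v-i}{r-1-i}$ for $0\le i\le r-2$. Another proof is given in \cite{GKLO}. The divisibility conditions hold whenever $b!$ divides $v-r+2$, so we have the following.

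\begin{theorem}[Keevash \cite{K}]\label{theorem designs}
Fix $b\ge r-1$. A Steiner system $S(r-1,b,v)$ exists for every sufficiently large $v$ with $v\equiv r-2\pmod{b!}$.
\end{theorem}

All of our lower bounds come from the next result.

\begin{theorem}[English, Gerbner, Methuku and Tait \cite{EGMT}]\label{theorem lower}
If every edge of $F$ meets some other edge of $F$ in at least $t$ vertices, then $\sat_k(n,\Berge F)=\Omega(n^t)$.
\end{theorem}

\textbf{Organization of the paper:} Theorems \ref{theorem main} and \ref{theorem cover} are proved in Section \ref{section proof}. In Section \ref{section explicit} we apply the same tools to complete hypergraphs, designs and complete multipartite hypergraphs, and describe the cases that remain.

\section{Proof of Theorem \ref{theorem main}}\label{section proof}

\subsection{Proof Sketch}

Pikhurko's theorem gives a sparse $F$-saturated $r$-graph, and one would like to enlarge its edges to $k$-sets. However, the added vertices cover new $r$-sets, and in a saturated $r$-graph every new $r$-set completes a copy of $F$. We use two constructions to get around this.

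If $\beta(F)$ is large compared with $k$, we take the added vertices from a small set of universal vertices, so that no new $r$-set is covered. For this we need a saturated $r$-graph with only $O(n^{r-1})$ cliques of each fixed size, and we show that Pikhurko's algorithm provides one.

Once $k\ge|V(F)|$, covering new $r$-sets is unavoidable. We then choose an edge $e$ of $F$, place the vertices outside $e$ in a fixed core, and prepare almost every $r$-set outside the core to play the role of $e$. Nested Steiner systems let us do this while keeping every codegree outside the core below the largest codegree needed at $e$. Any Berge-$F$ in the construction must therefore map a large part of $F$ into the core, which we call a \emph{folding}. Finally, we show that a random $F$ has no folding.

\subsection{Proof}

Both constructions use the same counting argument. Suppose that every $(r-1)$-subset $Y$ of an $n$-set $V$ is assigned a set $D(Y)\subseteq V$. Call an $r$-set $X$ \emph{dependent} if $x\in D(X\setminus\{x\})$ for some $x\in X$.

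\begin{lemma}\label{lemma count}
Let $c\ge1$. If $|D(Y)|\le c$ for every $Y$, then at most $(2^kc)^kn^{r-1}$ of the $k$-subsets of $V$ have the property that all their $r$-subsets are dependent.
\end{lemma}

\begin{proof}
Take such a $k$-set. As long as at least $r$ vertices remain, choose an $r$-set $X$ among them and delete a vertex $x\in X$ with $x\in D(X\setminus\{x\})$. List the $r-1$ surviving vertices first, followed by the deleted ones in reverse order. Every vertex after the first $r-1$ lies in $D(Y)$ for some set $Y$ of earlier vertices, so there are at most $2^kc$ choices for it.
\end{proof}

We begin with small uniformities. The algorithm in the next proof, and the symmetry argument used to analyze it, are due to Pikhurko \cite{P}. We repeat them because we need more than a bound on the number of edges.

\begin{lemma}\label{lemma tails}
Let $\mathcal F$ be a nonempty family of $r$-graphs, each with at least one edge and at most $m$ vertices, and let $N\ge m$. There is an $\mathcal F$-saturated $r$-graph $G$ on $\{1,\dots,N\}$, together with sets $D(Y)$ of size at most $2^{r-1}m$, such that every edge of $G$ is dependent.
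\end{lemma}

\begin{proof}
For a set $A$ with $|A|\le r$, let $T_A$ be the family of $r$-sets whose $|A|$ smallest elements form $A$. Start with no edges. In step $x=1,\dots,N$, consider in turn every set $A$ with $|A|\le r$ and $\max A=x$. If adding all of $T_A$ keeps the current $r$-graph $\mathcal F$-free, add it and call $A$ \emph{accepted}. Otherwise add nothing and call $A$ \emph{rejected}. Since $T_\emptyset$ is the complete $r$-graph, we regard $\emptyset$ as rejected in step $0$. Every $r$-set is considered at some point, so the final $r$-graph $G$ is $\mathcal F$-saturated. Throughout step $x$, the current $r$-graph is invariant under all permutations of $\{x+1,\dots,N\}$.

Suppose that $B$ is rejected in step $x$ and that $|B|\le r-1$. Let $U(B)$ be the set of vertices $u>x$ for which $B\cup\{u\}$ is accepted. We claim that $|U(B)|<m$. Let $G'$ be the $r$-graph at the moment $B$ was rejected, so that $G'\cup T_B$ contains a copy of a member of $\mathcal F$. If $|U(B)|\ge m$, we may permute $\{x+1,\dots,N\}$ so that all vertices of this copy that exceed $x$ lie in $U(B)$. Each edge of the copy then belongs to $G'$ or to $T_{B\cup\{u\}}$ for some $u\in U(B)$. Hence the copy lies in $G$, a contradiction.

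Let $D(Y)$ be the union of $U(B)$ over all rejected $B\subseteq Y$. Every edge $X$ of $G$ has an accepted initial segment. Write the shortest one as $B\cup\{u\}$, where $u$ is its largest element. Then $B$ is rejected, so $u\in U(B)\subseteq D(X\setminus\{u\})$.
\end{proof}

We combine this with universal vertices, as K\'aszonyi and Tuza \cite{KT} did for graphs. Padding the edges of a saturated $r$-graph by a fixed set was also used in \cite{GPTV}, for the relaxed problem.

\begin{proof}[Proof of Theorem \ref{theorem cover}]
Let $V$ be an $n$-set, and let $S\subseteq V$ have size $s=k-r+2\ge3$. Put $\mathcal F=\{F-I:|I|\le s\}$. Every member of $\mathcal F$ has an edge, since $\beta(F)>s$. Apply Lemma \ref{lemma tails} to $\mathcal F$ on $V\setminus S$ to obtain $G$, and form $G^+$ by adding all $r$-sets that meet $S$. By the choice of $\mathcal F$, the $r$-graph $G^+$ is $F$-saturated.

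Let $H$ consist of the $k$-sets all of whose $r$-subsets are edges of $G^+$. Then $H$ is Berge-$F$-free, because $G^+$ is $F$-free. Add $S$ to each set $D(Y)$ from Lemma \ref{lemma tails}, and put $D(Y)=S$ when $Y$ meets $S$. Now every edge of $G^+$ is dependent, so $|E(H)|=O(n^{r-1})$ by Lemma \ref{lemma count}.

It remains to show that $H$ is saturated. A $k$-set $h\notin E(H)$ contains an $r$-set $X\notin E(G^+)$, and $G^++X$ has a copy of $F$ that uses $X$. Assign $h$ to $X$. Fix a $(k-r)$-set $S_0\subseteq S$ and a permutation $\pi$ of $S$ without fixed points. We assign hyperedges of $H$ to the other edges $f$ of the copy as follows.
\begin{itemize}
\item If $f\cap S=\emptyset$, use $f\cup S_0$. Its only $r$-subset that misses $S$ is $f$, so it belongs to $H$.
\item If $f\cap S=\{v\}$, use $f\cup(S\setminus\{\pi(v)\})$. This $k$-set has only $r-1$ vertices outside $S$, so it belongs to $H$.
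\end{itemize}
The hyperedges assigned so far are distinct. Finally, suppose $|f\cap S|\ge2$. If $S\not\subseteq f$, extend $f\cap S$ to an $(s-1)$-subset of $S$ and add any $|f\cap S|-1$ new vertices outside $S$. If $S\subseteq f$, add any $k-r$ new vertices. In either case we obtain $\Omega(n)$ different $k$-sets containing $f$, each with at most $r-1$ vertices outside $S$. All of them belong to $H$, so we can finish the assignment greedily.
\end{proof}

We turn to large uniformities. For an edge $e$ of $F$, let $d(e)$ be the largest codegree in $F$ of an $(r-1)$-subset of $e$. Fix an edge $e$ with $d:=d(e)\ge2$, and call $C=V(F)\setminus e$ the \emph{core}. For $x\in e$, put
\[
N_x=\{w\in C:(e\setminus\{x\})\cup\{w\}\in E(F)\}.
\]
Let $N$ be a largest one of these $r$ sets, so that $|N|=d-1$. For each $x\in e$, fix an injection $\iota_x:N_x\to N$ that is the identity on $N_x\cap N$. For $c\in N$, put
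\[
P_c=\bigcup_{x\in e}\iota_x^{-1}(\{c\}).
\]
Then $P_c\subseteq C$, $|P_c|\le r$ and $P_c\cap N=\{c\}$. In particular, the $d-1$ sets $P_c$ are distinct. They allow the same $d-1$ hyperedges to supply any one of the neighborhoods $N_x$. Merging neighborhoods in this way, in order to stay below a degree threshold, is an idea from the graph case \cite{GPTV,X}.

\begin{definition}
A set $I\subseteq V(F)$ is \emph{light} if each of its $(r-1)$-subsets has codegree less than $d$ in $F$. A \emph{folding} of $F$ at $e$ consists of a light set $I$ and an injection $\phi:V(F)\setminus I\to C$ such that, for every $f\in E(F)$, the set $\phi(f\setminus I)$ is contained in an edge of $F$ or in one of the sets $P_c$.
\end{definition}

The injections $\iota_x$ are regarded as part of the choice of $e$. Our applications work for every choice of them.

\begin{theorem}\label{theorem fold}
Let $F$ be an $r$-graph with an edge $e$ such that $d(e)\ge2$ and $F$ has no folding at $e$. If $k>r$ and $k\ge\min\{2r-1,|V(F)|-1\}$, then
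\[
\sat_k(n,\Berge F)=O(n^{r-1}).
\]
\end{theorem}

We assume the hypotheses of Theorem \ref{theorem fold} in the following construction and the two lemmas after it. Each of the sets $P_c$, and each set $f\setminus e$ with $f\in E(F)$, has at most $\min\{r,|C|\}\le k-r+1$ elements. Hence all block sizes below are at least $r-1$.

\begin{construction}\label{construction}
By Theorem \ref{theorem designs}, we can fix $K>k$ with $K\equiv r-2\pmod{k!}$ such that a Steiner system $S(r-1,b,K)$ exists for every $b$ with $r-1\le b\le k$. Let $V$ be an $n$-set containing $C$. By the same theorem, there is a set $U\subseteq V\setminus C$ with $|V\setminus U|<|C|+K!$ that carries a Steiner system $\mathcal S$ with parameters $(r-1,K,|U|)$.

For each edge $f$ of $F$ with $|f\cap e|\le r-2$, choose a different point $z_f\in U$. Let $Z$ be the set of these points. Define a $k$-graph $H$ on $V$ by treating each block $B\in\mathcal S$ as follows.
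\begin{enumerate}
\item Suppose $B\cap Z=\emptyset$. For each $c\in N$, take a Steiner system $S(r-1,k-|P_c|,K)$ on $B$, and add the hyperedge $A\cup P_c$ for each of its blocks $A$.
\item Suppose $B\cap Z=\{z_f\}$. Take a Steiner system $S(r-1,k-|f\setminus e|,K)$ on $B$, and add the hyperedge $A\cup(f\setminus e)$ for each of its blocks $A$.
\item If $|B\cap Z|\ge2$, add nothing.
\end{enumerate}
\end{construction}

Every hyperedge of $H$ has at least $r-1$ vertices in $U$, so it comes from exactly one block of $\mathcal S$. There are $O(n^{r-1})$ blocks, and each contributes a bounded number of hyperedges. Thus $|E(H)|=O(n^{r-1})$.

\begin{lemma}\label{lemma free}
The hypergraph $H$ is Berge-$F$-free.
\end{lemma}

\begin{proof}
An $(r-1)$-subset of $U$ lies in exactly one block of $\mathcal S$. Its codegree in $H$ is therefore $d-1$, $1$ or $0$, according to the type of that block. Any other $(r-1)$-subset of $V\setminus C$ has codegree $0$. Since $d\ge2$, all $(r-1)$-sets disjoint from $C$ have codegree less than $d$.

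Suppose that an injection $\phi:V(F)\to V$ gives a Berge-$F$ in $H$, and put $I=\phi^{-1}(V\setminus C)$. Different edges of $F$ use different hyperedges, so $I$ is light. For $f\in E(F)$, the set $\phi(f\setminus I)$ is contained in $h\cap C$ for some hyperedge $h$. By construction, $h\cap C$ is one of the sets $P_c$ or a subset of an edge of $F$. So $I$ and the restriction of $\phi$ to $V(F)\setminus I$ form a folding, a contradiction.
\end{proof}

For an $(r-1)$-set $Y\subseteq V$, let $D(Y)$ be the union of $V\setminus U$, of $Z$, and of all blocks of $\mathcal S$ that contain at least $r-1$ points of $Y\cup Z$. The size of $D(Y)$ is bounded independently of $n$.

\begin{lemma}\label{lemma saturate}
If a $k$-set $h\notin E(H)$ contains an $r$-set $X$ that is not dependent, then $H+h$ contains a Berge-$F$.
\end{lemma}

\begin{proof}
Since $X$ is not dependent, we have $X\subseteq U\setminus Z$, and
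\begin{equation}\label{eq generic}
\text{every block of $\mathcal S$ that meets $X$ contains at most $r-1$ points of $X\cup Z$.}
\end{equation}
Let $\phi$ be the identity on $C$ and map $e$ bijectively onto $X$. Assign $h$ to $e$.

Let $x\in e$, and let $B_x$ be the block of $\mathcal S$ that contains $Y_x=X\setminus\{\phi(x)\}$. By \eqref{eq generic}, we have $B_x\cap(X\cup Z)=Y_x$. So the $r$ blocks $B_x$ are distinct and miss $Z$. For each $c\in N$, the block $B_x$ contributes a hyperedge $h_{x,c}$ that contains $Y_x$ and meets $C$ in $P_c$. For $w\in N_x$, assign $h_{x,\iota_x(w)}$ to the edge $(e\setminus\{x\})\cup\{w\}$. This hyperedge contains $Y_x\cup\{w\}$. Since the maps $\iota_x$ are injective, all edges that meet $e$ in exactly $r-1$ vertices receive distinct hyperedges.

Now let $f$ be an edge with $|f\cap e|\le r-2$. Extend $\phi(f\cap e)$ to an $(r-2)$-set $Y\subseteq X$, and let $B_f$ be the block of $\mathcal S$ that contains $Y\cup\{z_f\}$. As $r\ge3$, this block meets $X$, so \eqref{eq generic} gives $B_f\cap Z=\{z_f\}$. Hence $B_f$ contributes a hyperedge containing $Y\cup(f\setminus e)\supseteq\phi(f)$, which we assign to $f$. The blocks $B_f$ differ from each other and from the blocks $B_x$, so all assigned hyperedges are distinct.
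\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem fold}]
By Lemma \ref{lemma free}, we can extend $H$ to a maximal Berge-$F$-free $k$-graph on $V$. By Lemma \ref{lemma saturate}, every $r$-subset of every added hyperedge is dependent. By Lemma \ref{lemma count}, only $O(n^{r-1})$ hyperedges are added.
\end{proof}

The last ingredient is that a random hypergraph has no approximate symmetries.

\begin{lemma}\label{lemma random}
Let $F$ be as in Theorem \ref{theorem main}. With probability tending to $1$, the following hold.
\begin{enumerate}
\item[(a)] Every $(r-1)$-set has codegree at least $2$.
\item[(b)] Every set of at least $m/2$ vertices contains an edge.
\item[(c)] If $|A|\ge m/2$ and $\phi:A\to V(F)$ is an injection that moves some vertex, then $\phi$ maps at least $m$ edges contained in $A$ to non-edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=m^{-1/3}$. Properties (a) and (b) fail with probability at most $m^r(1-p)^{m-r}$ and $2^m(1-p)^{\binom{\lceil m/2\rceil}{r}}$, respectively. Both bounds tend to $0$.

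For (c), fix $A$, $\phi$ and a vertex $v\in A$ with $\phi(v)\ne v$. Let $\mathcal X$ be the family of $r$-subsets of $A$ that contain $v$ but not $\phi(v)$. The images $\phi(X)$ for $X\in\mathcal X$ are distinct. They all contain $\phi(v)$, so none of them lies in $\mathcal X$. Therefore the events
\[
X\in E(F)\ \text{ and }\ \phi(X)\notin E(F)\qquad(X\in\mathcal X)
\]
are independent, and each has probability at least $p^2$. For large $m$, the expected number $\mu$ of them that occur satisfies
\[
\mu\ge p^2\binom{\lceil m/2\rceil-2}{r-1}\ge\gamma m^{4/3}\ge2m,
\]
where $\gamma>0$ depends only on $r$. By Chernoff's inequality, fewer than $m$ of them occur with probability at most $\exp(-\mu/8)$. There are at most $(m+1)^m$ pairs $(A,\phi)$, so a union bound proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem main}]
Let $m\ge2r$, and suppose that $F$ satisfies (a), (b) and (c). By (a) and Theorem \ref{theorem lower}, we have $\sat_k(n,\Berge F)=\Omega(n^{r-1})$ for every $k>r$. By (b), we have $\beta(F)>m/2\ge r$. So Theorem \ref{theorem cover} gives the upper bound for $r<k\le2r-2$.

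For $k\ge2r-1$, choose an edge $e$ that minimizes $d(e)$. By (a), we have $2\le d(e)\le m$. By Theorem \ref{theorem fold}, it suffices to show that $F$ has no folding at $e$. Suppose that $(I,\phi)$ is one, and put $A=V(F)\setminus I$. Every edge has an $(r-1)$-subset of codegree at least $d(e)$, so the light set $I$ contains no edge. It follows that $A$ meets $e$, and that $|A|>m/2$ by (b). As $\phi(A)$ is disjoint from $e$, the map $\phi$ moves a vertex. By (c), it maps at least $m$ edges contained in $A$ to non-edges. Each of these non-edges must equal one of the sets $P_c$. But there are only $d(e)-1<m$ such sets, a contradiction.
\end{proof}

\section{Berge saturation for symmetric forbidden hypergraphs}\label{section explicit}

Lemma \ref{lemma random} excludes foldings because $F$ is far from symmetric. Foldings are also excluded when $F$ is very regular, since the light sets are then few and small.

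\begin{theorem}\label{theorem explicit}
Let $3\le r<k$. Then $\sat_k(n,\Berge F)=\Theta(n^{r-1})$ in each of the following cases.
\begin{enumerate}
\item[(i)] $F$ is a complete $r$-graph on more than $r$ vertices.
\item[(ii)] All $(r-1)$-subsets of $V(F)$ have the same codegree $\lambda\ge2$, and either $k\ge2r-1$ or $|V(F)|>r^2$.
\item[(iii)] $F$ has $q\ge2r-3$ parts of size $t\ge2$, its edges are the $r$-sets with at most one vertex in each part, and either $k\ge2r-1$ or $(q-r+1)t>r$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case $d(e)\ge2$ for every edge $e$, so the lower bound follows from Theorem \ref{theorem lower}. Write $m=|V(F)|$ and fix any edge $e$.

In (i) and (ii), a light set $I$ has at most $r-2$ vertices. Then $|V(F)\setminus I|>|C|$, so there is no folding. In (i), Theorem \ref{theorem fold} covers $k\ge m-1$. Since $\beta(F)=m-r+1$, Theorem \ref{theorem cover} covers $k\le m-2$. In (ii), Theorem \ref{theorem fold} covers $k\ge2r-1$. All vertices of $F$ have the same degree, so $\beta(F)\ge m/r$. If $m>r^2$, then $\beta(F)\ge r+1$ and Theorem \ref{theorem cover} covers $k\le2r-2$.

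In (iii), we have $d(e)=\beta(F)=(q-r+1)t$, so it is again enough to exclude a folding. Let $V_x$ denote the part containing $x$, and suppose $N=N_y$. For $x\in e\setminus\{y\}$, we have $N_x\setminus N=V_x\setminus\{x\}$ and $N\setminus N_x=V_y\setminus\{y\}$. Thus each $P_c$ is a single vertex or an edge of $F$.

Suppose $(I,\phi)$ is a folding. The light set $I$ meets at most $r-2$ parts, so at least $q-r+2$ parts are disjoint from it. The core has only $t-1$ vertices in each part, so the image of each such part meets at least two parts. Two vertices from different parts lie in a common edge, so their images lie in different parts. Hence $2(q-r+2)\le q$, which contradicts $q\ge2r-3$.
\end{proof}

Our results leave Conjecture \ref{conj} open only when $\beta(F)\le k-r+2$. For $k\ge2r-1$, a counterexample must in addition have a folding at every edge $e$ with $d(e)\ge2$. Some natural hypergraphs remain. The condition on foldings is vacuous for linear $3$-graphs. The complete $3$-partite $3$-graph with parts of sizes $2$, $3$ and $4$ has a folding at every edge, with the union of the two larger parts as the light set.

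\end{document}
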